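\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsfonts,amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}

\title{A short elementary proof of Salajan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D_S(n)$ be the least modulus for which the first $n$ terms of the sequence $u_j=(3^j-5(-1)^j)/4$ are pairwise incongruent. Moree and Zumalac\'arregui proved Salajan's conjecture that $D_S(n)$ is the smaller of the least power of $2$ that is $\ge n$ and the least power of $5$ that is $\ge 5n/4$. We give a short proof without exponential sums. It rests on the pigeonhole principle, a count of points on lines in $\mathbb F_p^2$, and $32$ explicit congruences that can be checked by hand.
\end{abstract}

\section{Introduction}
A positive integer $m$ is said to {\it discriminate} the integers $v_1,\ldots,v_n$ if no two of them are congruent modulo $m$. For a sequence of distinct integers, the least such $m$, regarded as a function of $n$, is called its {\it discriminator}. The notion goes back to Arnold, Benkoski and McCabe \cite{ABM}, who treated the squares. For other polynomial sequences see, e.g., \cite{BSW,Zieve}, and for linear recurrences see \cite{CM,FLM,HS,MZ}.

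This note concerns the {\it Salajan sequence}
$$u_j=\frac{3^j-5(-1)^j}{4}\qquad (j\ge 1),$$
which begins $2,1,8,19,62,181,548,\ldots$. We write $D_S$ for its discriminator. The following formula was conjectured by Salajan in 2012.

\begin{Thm}[Moree and Zumalac\'arregui \cite{MZ}]
\label{main}
For $n\ge 1$, let $e=\lceil\log_2 n\rceil$ and $f=\lceil\log_5(5n/4)\rceil$. Then
$$D_S(n)=\min\{2^e,5^f\}.$$
\end{Thm}

The proof in \cite{MZ} determines the period of the sequence for every modulus. It then sorts the relevant primes into three classes and removes their powers by a chain of lifting lemmas. Prime moduli are excluded with a character sum estimate from \cite{CZ}. This takes effect for $n\ge 2060$, and smaller $n$ are settled by computing $D_S(n)$. The only other proof we know is that of Ciolan and Moree \cite{CM}, who treat a family of sequences containing this one. It follows the same plan and leaves the primes below $2060$ to a computation.

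Our proof is simpler in two ways. First, one pigeonhole principle, applied twice, replaces the theory of the period, the classes of primes and the lifting lemmas. Second, prime moduli are excluded by an elementary count of points on lines. A finite check remains, but it consists of one congruence for each of $32$ primes, all displayed in Table 1. Apart from standard elementary number theory, everything we use is proved below.

Several ingredients are borrowed. Lemma \ref{twofive} and the idea of exploiting the resulting bound $D_S(n)<2n$ come from \cite{MZ}. The proof of Lemma \ref{primitive} condenses the lifting argument of that paper and uses congruences between terms of the kind found in its Section 5.4. Lemma \ref{incidence} is a known bound of Haemers (see \cite{DSV}) and Vinh \cite{Vinh}, and we give the second moment proof of Murphy and Petridis \cite{MP}. The device of writing exponents as sums, used in Proposition \ref{noprime}, occurs in \cite{Cil,MZ}. In particular, Cilleruelo \cite{Cil} solves $g^x-g^y\equiv\lambda\pmod p$ in small exponents by counting alone, and uses a symmetry of the congruence to double his sets, as we do.

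\section{Strategy of the proof of Theorem \ref{main}}
It is easy to decide which powers of $2$ and of $5$ discriminate $u_1,\ldots,u_n$. The task is to show that $m=D_S(n)$ is a power of $5$ whenever $m<2^e$. In that case $m<2n$, so the $n$ terms occupy more than half of the residue classes modulo $m$.

If $d\mid m$, a class modulo $d$ has room for only $m/d$ of the terms. This forces $m$ to be either a power of $5$ or a prime $p\ge 7$ having $g=-3$ as a primitive root. For such a prime, two terms with indices $i,j$ of opposite parity are congruent exactly when $g^i+g^j\equiv 10\pmod p$. We read this as saying that a certain point of $\mathbb F_p^2$ lies on a certain line. There are too many points and lines for this never to happen, unless $p$ is one of the primes in Table 1. For those primes the table gives a solution.

\section{Preparations for the proof}
Since $4u_j=(-1)^j((-3)^j-5)$, we have
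\begin{align}
4(u_j-u_i)&=3^i(3^{j-i}-1) &&\text{if $j-i$ is even},\label{same}\\
4(u_j-u_i)&=(-1)^j\big((-3)^i+(-3)^j-10\big) &&\text{if $j-i$ is odd}.\label{opp}
\end{align}
Also $u_j+u_{j+1}=3^j$, so the terms alternate in parity. Put $T_2=2$, and $T_p=p-1$ for an odd prime $p$. By the alternation of parity, \eqref{same} and Fermat's little theorem,
\begin{equation}
\label{period}
u_{j+T_p}\equiv u_j\pmod p\qquad\text{for every prime $p$ and every $j\ge 1$}.
\end{equation}
(For $p=3$, use the factor $3^i$ in \eqref{same}.)

\begin{Lem}
\label{twofive}
Let $a\ge 0$ and $b\ge 1$. Then $2^a$ discriminates $u_1,\ldots,u_n$ iff $2^a\ge n$, and $5^b$ does so iff $5^b\ge 5n/4$.
\end{Lem}
{\it Proof}. Let $\nu_p$ denote the $p$-adic valuation. For $s\ge 1$ the standard lifting of the exponent formula (see, e.g., \cite{Beyl}) gives
$$\nu_2(9^s-1)=3+\nu_2(s),\qquad \nu_5(81^s-1)=1+\nu_5(s).$$
Let $i<j$. If $j-i$ is odd, so is $u_j-u_i$. If $j-i=2s$, then \eqref{same} gives $\nu_2(u_j-u_i)=1+\nu_2(s)=\nu_2(j-i)$. Hence $2^a\mid u_j-u_i$ iff $2^a\mid j-i$.

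As $4u_j\equiv 3^j\pmod 5$, we can have $5\mid u_j-u_i$ only if $j-i=4s$ for some $s$. Then \eqref{same} gives $\nu_5(u_j-u_i)=1+\nu_5(s)$. Hence $5^b\mid u_j-u_i$ iff $4\cdot 5^{b-1}\mid j-i$. Both claims follow. \qed

\begin{Lem}
\label{box}
If $m$ discriminates $u_1,\ldots,u_n$ and $d\mid m$, then no residue class modulo $d$ contains more than $m/d$ of these terms.
\end{Lem}
{\it Proof}. A class modulo $d$ is a union of $m/d$ classes modulo $m$. \qed

\begin{Lem}
\label{incidence}
Let $p$ be a prime, $P$ a set of points and $L$ a set of lines in $\mathbb F_p^2$. If no point of $P$ lies on a line of $L$, then $|P|\,|L|\le p^3$.
\end{Lem}
{\it Proof}. Put $N=|P|$, which we may assume to be positive. For each of the $p(p+1)$ lines $\lambda$ of the plane, let $x_\lambda=|P\cap\lambda|$. Every point is on $p+1$ lines and two distinct points are on exactly one, so
$$\sum_\lambda x_\lambda=(p+1)N,\qquad \sum_\lambda x_\lambda(x_\lambda-1)=N(N-1).$$
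Since $x_\lambda=0$ for $\lambda\in L$, it follows that
$$|L|\,\frac{N^2}{p^2}\le\sum_\lambda\Big(x_\lambda-\frac Np\Big)^2=pN-\frac{N^2}{p}\le pN.$$
Multiplying by $p^2/N$ gives the result. \qed

\section{Values of $D_S(n)$ below $2^e$}
\label{below}
Throughout this section we put $m=D_S(n)$ and assume that $m<2^e$. Trivially $m\ge n$, so
\begin{equation}
\label{range}
2^{e-1}<n\le m<2^e.
\end{equation}
In particular $m$ is not a power of $2$ (nor equal to $1$). As $2^e\le 2(n-1)$, we also have
\begin{equation}
\label{half}
n\ge (m+3)/2.
\end{equation}

\subsection{$D_S(n)$ is a power of a prime $p\ge 5$}
\begin{Lem}
\label{primepower}
We have $m=p^k$ for some prime $p\ge 5$ and some $k\ge 1$.
\end{Lem}
{\it Proof}. Suppose that two distinct primes $p$ and $q$ divide $m$. Both $T_p$ and $T_q$ are even, so both divide $T=T_pT_q/2$, and $T\le pq/2$. By \eqref{period}, the terms $u_{1+sT}$ with $0\le s\le m/(pq)$ are all congruent modulo $pq$. Their indices are at most $1+m/2\le n$, which contradicts Lemma \ref{box}.

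Thus $m=p^k$ with $p$ an odd prime. If $p=3$, then $u_{k+2}-u_k=2\cdot 3^k$ forces $n\le k+1$. By \eqref{half} this gives $3^k\le 2k-1$, which is false. \qed

\subsection{$D_S(n)$ is a prime or a power of $5$}
\begin{Lem}
\label{primitive}
If $m=p^k$ with $p\ge 7$ prime, then $k=1$ and $-3$ is a primitive root modulo $p$.
\end{Lem}
{\it Proof}. Put $r=p^{k-1}$. We first show that
\begin{equation}
\label{late}
u_i\equiv u_j\pmod p\ \text{ and }\ 0<j-i<p-1\quad\Longrightarrow\quad j>(p+r)/2.
\end{equation}
Indeed, the $r+1$ indices
$$i+s(p-1),\quad j+s(p-1)\qquad \big(0\le s\le (r-1)/2\big)$$
are distinct, and by \eqref{period} the corresponding terms are all congruent modulo $p$. By Lemma \ref{box} the largest of these indices exceeds $n$. Hence, by \eqref{half},
$$j>\frac{pr+3}{2}-\frac{(r-1)(p-1)}{2}>\frac{p+r}{2}.$$

Let $t$ be the order of $-3$ modulo $p$. Since $p\nmid 8$, we have $t\ge 3$. If $t$ is even, then $u_1\equiv u_{t+1}\pmod p$ by \eqref{same}. If $t$ is odd, then $(-3)^2+(-3)^t\equiv 10$, so $u_2\equiv u_t\pmod p$ by \eqref{opp}. In either case $t\le (p-1)/2$ would contradict \eqref{late}. As $t\mid p-1$, we conclude that $t=p-1$.

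We can therefore choose $1\le i\le p-1$ with $(-3)^i\equiv -5\pmod p$. Then $(-3)^i+(-3)^{i+1}\equiv -5+15=10$, so $u_i\equiv u_{i+1}\pmod p$ by \eqref{opp}. Now \eqref{late} gives $p\ge i+1>(p+r)/2$. Thus $r<p$, that is, $k=1$. \qed

\subsection{$D_S(n)$ is not a prime $p\ge 7$}
\begin{Prop}
\label{noprime}
The number $m$ is not a prime $p\ge 7$.
\end{Prop}
{\it Proof}. Suppose that $m=p\ge 7$ is prime. By Lemma \ref{primitive}, $g=-3$ is a primitive root modulo $p$. By \eqref{opp},
\begin{equation}
\label{nosol}
g^i+g^j\not\equiv 10\pmod p\qquad\text{for all $1\le i,j\le n$ of opposite parity}.
\end{equation}
Put $\ell=2^{e-2}$. Then \eqref{range} reads $2\ell<n\le p<4\ell$, so $\ell\ge 2$ and $\ell$ is even. In $\mathbb F_p^2$, let $P$ consist of the points
$$(g^a,g^b),\qquad 0\le a,b\le \ell-1,\quad a\equiv b\pmod 2,$$
and let $L$ consist of the lines
$$g^cX+g^dY=10,\qquad 1\le c,d\le \ell+2,\quad c\not\equiv d\pmod 2.$$
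These points and lines are distinct, because $10\ne 0$ in $\mathbb F_p$ and $g$ has order $p-1\ge 2\ell\ge \ell+2$. Thus $|P|=\ell^2/2$ and $|L|=(\ell+2)^2/2$.

A point of $P$ on a line of $L$ would give $g^{a+c}+g^{b+d}\equiv 10\pmod p$. The two exponents have opposite parity and lie between $1$ and $2\ell+1\le n$, so this is excluded by \eqref{nosol}. Lemma \ref{incidence} now yields
\begin{equation}
\label{key}
\Big(\frac{\ell(\ell+2)}{2}\Big)^2\le p^3.
\end{equation}
Since $p^3<64\ell^3$, it follows that $\ell<256$. So $\ell\le 32$, $\ell=64$ or $\ell=128$. In the last two cases \eqref{key} gives $p^3\ge 2112^2>164^3$ and $p^3\ge 8320^2>410^3$, respectively. Hence
$$7\le p<128,\qquad 164<p<256\qquad\text{or}\qquad 410<p<512.$$
The primitive root $-3$ is a quadratic non-residue, so $p\equiv 2\pmod 3$. Moreover $p\ne 41$, since $(-3)^4\equiv -1\pmod{41}$. The primes that remain are the $32$ listed in Table 1.

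For each of them the table gives an odd $i$, an even $j$ and a residue $w$ such that
$$3^i\equiv w\pmod p,\qquad 3^j\equiv w+10\pmod p.$$
Thus $g^i+g^j=3^j-3^i\equiv 10\pmod p$. In every entry $i$ and $j$ are at most $(p+1)/2$, and hence at most $n$ by \eqref{half}. This contradicts \eqref{nosol}. \qed

\begin{center}
{\bf TABLE 1}\\[4pt]
{\small
\begin{tabular}{|rrrr|rrrr|rrrr|rrrr|}
\hline
$p$&$i$&$j$&$w$ & $p$&$i$&$j$&$w$ & $p$&$i$&$j$&$w$ & $p$&$i$&$j$&$w$\\
\hline
11&3&4&5    & 83&5&8&77    & 191&7&16&86   & 443&21&44&198\\
17&1&4&3    & 89&19&8&54   & 197&11&16&44  & 449&31&60&443\\
23&7&4&2    & 101&1&14&3   & 227&13&28&102 & 461&15&40&282\\
29&15&8&26  & 107&27&22&89 & 233&3&8&27    & 467&13&12&452\\
47&11&14&4  & 113&1&22&3   & 239&17&8&98   & 479&17&54&326\\
53&13&6&30  & 167&21&10&88 & 251&13&18&222 & 491&3&30&27\\
59&21&22&5  & 173&3&6&27   & 419&19&6&300  & 503&55&28&336\\
71&17&10&38 & 179&1&6&3    & 431&9&6&288   & 509&11&20&15\\
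\hline
\end{tabular}}
\end{center}

\noindent {\tt Remark}. Each entry takes a few multiplications to check. For example, modulo $479$ we have $3^9\equiv 44$ and $3^{18}\equiv 44^2\equiv 20\equiv 3\cdot 326$. Hence $3^{17}\equiv 326$ and $3^{54}\equiv 20^3\equiv 336$.

\section{The proof of Salajan's conjecture}
{\it Proof of Theorem} \ref{main}. By Lemma \ref{twofive}, both $2^e$ and $5^f$ discriminate $u_1,\ldots,u_n$. Hence $D_S(n)\le\min\{2^e,5^f\}$, and it remains to show that $D_S(n)<2^e$ implies $D_S(n)\ge 5^f$.

If $D_S(n)<2^e$, then Section \ref{below} applies. Lemmas \ref{primepower} and \ref{primitive} and Proposition \ref{noprime} show that $D_S(n)=5^b$ for some $b\ge 1$. By Lemma \ref{twofive} we have $5^b\ge 5n/4$, and so $b\ge f$. \qed

\end{document}
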